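\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\U}{\mathcal{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\cp}{\operatorname{Cap}}
\newcommand{\LE}{\operatorname{LE}}
\newcommand{\nv}[1]{\langle #1\rangle}

\begin{document}

\title{Heat kernel estimates for random walks\\on high-dimensional uniform spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matching upper and lower bounds are proved for the annealed heat kernel of the random walk on the uniform spanning forest of $\mathbb{Z}^d$, $d\geq5$. The bounds are sub-Gaussian, with spectral dimension $4/3$ and Euclidean walk dimension $6$. Corresponding results hold for the wired forest of nonamenable graphs and of high-dimensional fractal graphs. Two-sided estimates for the annealed resolvent and the intrinsic displacement are obtained on every bounded degree graph that satisfies the bubble condition.
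\end{abstract}

\section{Introduction}

The wired uniform spanning forest $\U$ of an infinite graph is the weak limit of the uniform spanning trees of large finite subgraphs whose boundary has been collapsed to a point \cite{BLPS,Pem}. On $\mathbb{Z}^d$ with $d\geq5$ it consists of infinitely many trees. Barlow and J\'arai \cite{BJ} showed that these have quadratic intrinsic volume growth, and Hutchcroft \cite{Hut} proved, for a wide class of high-dimensional graphs, that they have spectral dimension $4/3$ and intrinsic walk dimension $3$. Logarithmic corrections in four dimensions appear in \cite{HH}, and return probabilities for the graph induced by a tree of the forest in \cite{LLP}.

Less is known about the off-diagonal part of the heat kernel. Annealed bounds for critical branching trees were given by Barlow and Kumagai \cite{BK}. For the uniform spanning tree of $\mathbb{Z}^2$, Barlow, Croydon and Kumagai \cite{BCK} obtained upper and lower bounds with different exponents, and conjectured that the annealed heat kernel is sub-Gaussian in the Euclidean metric. Croydon, Shiraishi and Watanabe \cite{CSW} established this behaviour for the walk on a single loop-erased path in $\mathbb{Z}^d$, $d\geq5$, and posed the corresponding problem for the uniform spanning forest \cite[Section 1]{CSW}. In this article we solve that problem for all $d\geq5$, by an argument that uses nothing specific to the lattice.

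Let $G=(V,E)$ be an infinite, connected, simple graph whose degrees $\pi(v)$ are at most $D$. We write $d_G$ for its graph distance, $P$ for the transition matrix of its simple random walk, and $\bP$ for the law of its wired uniform spanning forest $\U$. Given $\U$, let $(X_t)_{t\geq0}$ be the continuous time simple random walk on $\U$ with unit mean holding times, and let $P_x^\U$ be its law when started from $x$. If $\mu(y)$ is the degree of $y$ in $\U$, then the quenched heat kernel and resolvent density are
\[p_t(x,y):=\frac{P^\U_x(X_t=y)}{\mu(y)},\qquad r_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt.\]
Their expectations under $\bP$ are called annealed, as is the law $\mathbb{P}_x:=\bE P_x^\U$. We write $d_\U$ for the graph distance of $\U$.

Our estimates are expressed in terms of
\[Z_s(x,y):=\sum_{n\geq0}(n+1)e^{-sn}P^n(x,y),\qquad s\geq0,\]
and involve the following assumptions on $G$.
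\begin{description}
\item[Bubble condition (BC)] $B:=\sum_{n\geq0}(n+1)\sup_{x,y\in V}P^n(x,y)<\infty$.
\item[Exponential decay with index $\beta\geq1$ (ED($\beta$))] There are constants $c,C\in(0,\infty)$ such that, for all $x,y\in V$ and $s\in[0,1]$,
\[c\,e^{-Cs^{1/\beta}d_G(x,y)}\leq\frac{Z_s(x,y)}{Z_0(x,y)}\leq Ce^{-cs^{1/\beta}d_G(x,y)}.\]
\end{description}
Condition BC is the notion of high-dimensionality used in \cite{Hut}, and is in force throughout. Under it, $Z_0(x,y)$ is comparable to the probability that $x$ and $y$ lie in the same tree (see Remark \ref{twopoint}). Condition ED($\beta$) says that the walk on $G$ has walk dimension $\beta$, and serves only to make the heat kernel bounds explicit.

\begin{thm}\label{main}
Suppose BC and ED($\beta$) hold. Then there exist constants $c_1,\dots,c_4\in(0,\infty)$ such that, for all $x,y\in V$ and $t\geq1\vee d_G(x,y)$:\\
(a)
\[\bE\, p_t(x,y)\leq c_1Z_0(x,y)\,t^{-2/3}\exp\left\{-c_2\left(\frac{d_G(x,y)^{3\beta}}{t}\right)^{\frac{1}{3\beta-1}}\right\};\]
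(b)
\[\bE\, p_t(x,y)\geq c_3Z_0(x,y)\,t^{-2/3}\exp\left\{-c_4\left(\frac{d_G(x,y)^{3\beta}}{t}\right)^{\frac{1}{3\beta-1}}\right\}.\]
\end{thm}

The principal example is $\mathbb{Z}^d$ with $d\geq5$, for which $\beta=2$ (see Lemma \ref{examples}). Writing $|x|$ for the $\ell^1$ norm, we obtain, for all $t\geq1\vee|x|$,
\begin{equation}\label{zd}
\frac{c_3\,t^{-2/3}}{(1+|x|)^{d-4}}\,e^{-c_4(|x|^6/t)^{1/5}}\leq\bE\,p_t(0,x)\leq\frac{c_1\,t^{-2/3}}{(1+|x|)^{d-4}}\,e^{-c_2(|x|^6/t)^{1/5}}.
\end{equation}
By the Gaussian estimates of \cite{HSC}, the same is true on any Cayley graph of polynomial growth of degree $d\geq5$. The theorem also applies with $\beta=1$ to every nonamenable graph of bounded degree, and with $\beta>2$ to fractal graphs of spectral dimension greater than four, such as those found among the examples of \cite{Bar}.

\begin{rem}
Two connected points at Euclidean distance $|x|$ are typically at intrinsic distance of order $|x|^2$. Inserting this value into an intrinsic sub-Gaussian bound would give the exponent $1/2$ in \eqref{zd}. The true exponent $1/5$ is produced by forests in which the connecting path is unusually short, and so the proof must control the volume attached to the path on events of exponentially small probability. We do not treat the range $t<d_G(x,y)$, in which the Poisson tails of the jump times dominate. Nor do we treat $\mathbb{Z}^d$ for $d\leq4$, where BC fails.
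\end{rem}

Without ED($\beta$) there is no reason to expect a formula in terms of $d_G$. Nevertheless, BC alone determines the annealed resolvent and the tail of the intrinsic displacement.

\begin{thm}\label{general}
Suppose BC holds. Then there exist constants $c_1,\dots,c_4\in(0,\infty)$ such that the following are true.\\
(a) For all $x,y\in V$ and $\lambda\in(0,1]$,
\[c_3\lambda^{-1/3}Z_{c_4\lambda^{1/3}}(x,y)\leq\bE\,r_\lambda(x,y)\leq c_1\lambda^{-1/3}Z_{c_2\lambda^{1/3}}(x,y).\]
(b) For all $x\in V$ and $1\leq L\leq t$,
\[c_3e^{-c_4(L^3/t)^{1/2}}\leq\mathbb{P}_x\left(d_\U(x,X_t)\geq L\right)\leq c_1e^{-c_2(L^3/t)^{1/2}}.\]
\end{thm}

The proofs condition on the path $\gamma$ that joins $x$ to $y$, and view the subtrees attached to $\gamma$ as heavy-tailed traps. For the upper bounds we apply a chaining argument to segments of $\gamma$, as was done for branching trees in \cite{BK}. For the lower bounds we follow the scheme used by Croydon, Hambly and Kumagai \cite[Section 6]{CHK} for the Fontes-Isopi-Newman diffusion: the heat kernel dominates a hitting probability multiplied by an on-diagonal term, and the former is controlled by logarithmic moments of the trap masses.

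The difficulty particular to the forest is that different segments of $\gamma$ compete for the same vertices, so the traps are far from independent. As in \cite{ANS,BJ,MNS}, we use capacity to measure the volume available to $\gamma$. The main new step is a deterministic inequality, Lemma \ref{tilt}, which bounds the capacity of a set from below by the escape probabilities of an \emph{arbitrary} Doob transform of the walk. It allows us to prove exponential estimates for loop-erased paths with both endpoints fixed, without a Harnack inequality or any symmetry of $G$.

The paper is arranged as follows. Section \ref{framesec} collects the facts about walks and forests that we need. Section \ref{capsec} concerns the capacity of loop-erased paths, and Section \ref{volsec} converts capacity into volume. Section \ref{quenchedsec} contains estimates for the walk on a fixed tree. These ingredients are combined in Section \ref{annsec} to prove Theorems \ref{main} and \ref{general}.

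\section{Framework}\label{framesec}

Constants $c,C\in(0,\infty)$ may change from line to line, and depend only on $G$. Let $S$ be the discrete time simple random walk on $G$, with expectation $\sE_v$ when started from $v$. For $s\geq0$, set
\[G_s:=\sum_{n\geq0}e^{-sn}P^n,\qquad g_s(u,v):=G_s(u,v)/\pi(v).\]
Thus $G_s$ is the Green's function of the walk that survives each step with probability $e^{-s}$, which we call the $s$-killed walk. The kernel $g_s$ is symmetric, $Z_s$ is the matrix square of $G_s$, and $1\leq G_s(v,v)\leq B$. For $s\in(0,1]$,
\begin{equation}\label{sums}
\sum_{u}G_s(u,v)\leq\frac{2D}{s},\qquad \frac1{s^2}\leq\sum_yZ_s(x,y)=\frac{1}{(1-e^{-s})^2}\leq\frac4{s^2}.
\end{equation}

For a finite non-empty set $A\subseteq V$ and $u,v\in A$, let $Q(v,u)$ be the probability that the $s$-killed walk from $v$ returns to $A$ and first does so at $u$. Put
\[e_A(v):=1-\sum_{u\in A}Q(v,u),\qquad\cp_s(A):=\sum_{v\in A}\pi(v)e_A(v)\leq D|A|.\]
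The matrix $\pi(v)Q(v,u)$ is symmetric, and the restriction $G_s|_A$ equals $(I-Q)^{-1}$. The quadratic form of the inverse of $g_s|_A$ is therefore
\begin{equation}\label{form}
\mathcal{E}_A(f)=\frac12\sum_{u,v\in A}\pi(v)Q(v,u)|f(u)-f(v)|^2+\sum_{v\in A}\pi(v)e_A(v)|f(v)|^2.
\end{equation}
Recall that $1/\cp_s(A)$ is the minimum of $\sum_{u,v} m(u)g_s(u,v)m(v)$ over probability measures $m$ on $A$. Hence $\cp_s(A)$ is increasing in $A$. Since $g_0-g_s\leq sB$, we also have
\begin{equation}\label{capcomp}
\cp_0(A)^{-1}\leq\cp_s(A)^{-1}+sB.
\end{equation}
We further define $W(A):=\det(g_0|_A)$. Fischer's determinant inequality gives $W(A\cup A')\leq W(A)W(A')$ for disjoint $A,A'$.

For a path $\omega=(\omega_0,\dots,\omega_n)$, write $|\omega|:=n$, $\nv\omega:=n+1$ and $q(\omega):=\prod_{i<n}P(\omega_i,\omega_{i+1})$. Its chronological loop-erasure is $\LE(\omega)$. Let $\Gamma(x,y)$ be the set of self-avoiding paths from $x$ to $y$, which we identify with their vertex or edge sets when convenient. For $\gamma\in\Gamma(x,y)$, define
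\[w_s(\gamma):=\sum_{\omega:\,\LE(\omega)=\gamma}e^{-s|\omega|}q(\omega),\qquad\rho(\gamma):=\nv\gamma w_0(\gamma),\qquad\chi(\gamma):=\frac{\cp_0(\gamma)}{D\nv\gamma}\in(0,1].\]
The second claim of the next lemma is a version of an estimate in \cite[Section 5]{Hut}.

\begin{lemma}\label{loops}
For $\gamma\in\Gamma(x,y)$ and $s\geq0$, we have $w_0(\gamma)=\pi(y)W(\gamma)$ and
\[\sum_{\omega:\,\LE(\omega)=\gamma}\nv\omega e^{-s|\omega|}q(\omega)\leq B\nv\gamma w_s(\gamma).\]
\end{lemma}

\begin{proof}
A path with loop-erasure $\gamma$ is obtained in a unique way by inserting at each $\gamma_i$ a loop $\omega^i$ that avoids $\gamma_0,\dots,\gamma_{i-1}$. The weight factorises over the loops. When $s=0$, the product of the total loop weights is $\det(G_0|_\gamma)$ (see \cite[Chapter 9]{LL}), which gives the first claim. For the second, note that $\nv\omega=\sum_i\nv{\omega^i}$. For each $i$, the loops have total weight at least $1$, and the sum of their weights multiplied by $\nv{\omega^i}$ is at most $B$.
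\end{proof}

Summation over $\gamma$ and Markov's inequality give, respectively,
\begin{equation}\label{total}
B^{-1}Z_s(x,y)\leq\sum_{\gamma\in\Gamma(x,y)}\nv\gamma w_s(\gamma)\leq Z_s(x,y),
\end{equation}
\begin{equation}\label{short}
w_0(\gamma)\leq2\sum_{\omega:\,\LE(\omega)=\gamma,\ \nv\omega\leq2B\nv\gamma}q(\omega).
\end{equation}

We turn to forests. For finite $A$, let $\U_A$ be the forest obtained by wiring $A$ together with the boundary before passing to the limit. Let $\U_A^s$ be defined in the same way, after joining each vertex $v$ to the boundary by an extra edge of conductance $(e^s-1)\pi(v)$. Only the edges of $G$ are retained in $\U_A^s$. This forest is generated by Wilson's algorithm with $s$-killed walks and initial root set $A$. The following facts are standard.

\begin{lemma}\label{forest}
(a) For each self-avoiding path $\gamma$,
\[\bP(\gamma\subseteq\U)=W(\gamma)\cp_0(\gamma)\in\left[\rho(\gamma)\chi(\gamma),\,D\rho(\gamma)\chi(\gamma)\right].\]
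(b) Conditional on $\gamma\subseteq\U$, the forest $\U$ stochastically dominates $\U_\gamma$. Moreover, $\U_A$ stochastically dominates $\U_A^s$.
\end{lemma}

\begin{proof}
Work first in a finite set $\Lambda$ whose complement is wired to a vertex $\partial$. By the matrix-tree theorem and Jacobi's identity, identifying a set $A$ with $\partial$ multiplies the number of spanning trees by
\begin{equation}\label{ratio}
W_\Lambda(A):=\det(g^\Lambda_0|_A),
\end{equation}
where $g_0^\Lambda$ is the analogue of $g_0$ for the walk killed on leaving $\Lambda$. The trees containing $\gamma$ are the spanning trees of the graph in which $\gamma$ is contracted. By Kirchhoff's formula, their number is the effective conductance between $\gamma$ and $\partial$ multiplied by the number of trees after $\gamma$ is identified with $\partial$. Letting $\Lambda\uparrow V$ and applying Lemma \ref{loops} yields (a). By the Feder-Mihail theorem, identifying vertices or adding edges stochastically decreases the restriction of a weighted spanning tree to the original edges \cite[Chapters 4 and 10]{LP}. This yields (b).
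\end{proof}

Orient $\U$ towards the boundary, and call the infinite oriented path from a vertex its future. The one quantitative input that we take from the literature on the forest is the following.

\begin{lemma}[{\cite[Lemma 2.1 and Theorem 7.1]{Hut}}]\label{bushtail}
Let $\mathcal{S}$ be the union of the futures of finitely many vertices. For $v\in\mathcal{S}$, let $\mathcal{T}(v)$ be the component of $v$ after the edges of $\mathcal{S}$ are removed from $\U$. Then
\[\bP\left(|\mathcal{T}(v)|\geq a\mid\mathcal{S}\right)\leq Ca^{-1/2},\qquad\forall a>0.\]
\end{lemma}

To close this section we check our assumptions for the examples of the introduction.

\begin{lemma}\label{examples}
Write $r=d_G(x,y)$.\\
(a) Suppose that $\beta\geq2$, $d_f>2\beta$, and that for all $x,y\in V$ and $n\geq1\vee r$,
\[cn^{-d_f/\beta}e^{-C(r^\beta/n)^{1/(\beta-1)}}\leq P^n(x,y)+P^{n+1}(x,y)\leq Cn^{-d_f/\beta}e^{-c(r^\beta/n)^{1/(\beta-1)}}.\]
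Then BC and ED($\beta$) hold, and $Z_0(x,y)$ is comparable to $(1+r)^{2\beta-d_f}$.\\
(b) If $G$ is nonamenable, then BC and ED($1$) hold.
\end{lemma}

\begin{proof}
(a) Condition BC is clear, and $1\leq Z_s(x,x)\leq B$, so assume $r\geq1$. For every $n\geq 1$, one of $sn$ and $(r^\beta/n)^{1/(\beta-1)}$ is at least $rs^{1/\beta}$. Summing the upper bound thus gives $Z_s(x,y)\leq Cr^{2\beta-d_f}e^{-crs^{1/\beta}}$. For a matching lower bound, set $N:=r^\beta\wedge rs^{1/\beta-1}\geq r$ and sum over $N\leq n\leq3N+1$.

(b) Here $P^n(x,y)\leq Ce^{-cn}$, while $Z_0(x,y)\geq D^{-r}$. So the terms with $r\leq n\leq C(1+r)$ make up at least half of $Z_0(x,y)$, and those with $n<r$ vanish.
\end{proof}

\section{Capacity estimates}\label{capsec}

Call $h:V\to(0,\infty)$ $s$-superharmonic if $e^{-s}Ph\leq h$. Given such a function and a self-avoiding path $\alpha=(\alpha_0,\dots,\alpha_i)$, let $\tau$ be the hitting time of $\{\alpha_0,\dots,\alpha_{i-1}\}$ by $S$, and set
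\[b_s^h(\alpha):=1-\frac{\sE_{\alpha_i}\left(e^{-s\tau}h(S_\tau);\tau<\infty\right)}{h(\alpha_i)}\in[0,1].\]
This is the probability that the $h$-transform of the $s$-killed walk, started from the tip of $\alpha$, avoids the rest of $\alpha$. The point of the following inequality is that its constant does not depend on $h$.

\begin{lemma}\label{tilt}
For every $s\geq0$, every $s$-superharmonic $h$ and every self-avoiding path $\gamma$,
\[\sum_{i=0}^{|\gamma|}b_s^h(\gamma[0,i])^4\leq12B\cp_s(\gamma).\]
\end{lemma}

\begin{proof}
Take $A=\gamma$ in the notation of Section \ref{framesec}, and put $f:=\log h$. Optional stopping gives $Qh\leq h$ on $A$. By the symmetry of $\pi(v)Q(v,u)$,
\[0\leq\sum_{v\in A}\pi(v)\left(1-\frac{Qh(v)}{h(v)}\right)=\cp_s(A)-\sum_{u,v\in A}\pi(v)Q(v,u)\big(\cosh(f(u)-f(v))-1\big).\]
Since $\cosh z-1\geq z^2/2$, it follows from \eqref{form} that
\begin{equation}\label{phase}
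\mathcal{E}_A(e^{\mathrm{i}\zeta f})\leq(1+\zeta^2)\cp_s(A),\qquad\forall\zeta\in\mathbb{R}.
\end{equation}

Let $\tau_i$ be the hitting time of $\{\gamma_0,\dots,\gamma_{i-1}\}$, and set $H_i\varphi:=\sE_{\gamma_i}(e^{-s\tau_i}\varphi(S_{\tau_i});\tau_i<\infty)$. Consider the centred Gaussian vector $\varphi$ with covariance $g_s|_A$. Given its earlier coordinates, $\varphi(\gamma_i)$ has mean $H_i\varphi$ and a deterministic variance $\sigma_i^2\leq B$. Factorising the density accordingly, we obtain
\begin{equation}\label{chol}
\mathcal{E}_A(\varphi)=\sum_i\sigma_i^{-2}|\varphi(\gamma_i)-H_i\varphi|^2\geq B^{-1}\sum_i|\varphi(\gamma_i)-H_i\varphi|^2
\end{equation}
for all real, and hence all complex, functions $\varphi$ on $A$.

Run the $s$-killed walk from $\gamma_i$. Let $Y_i:=f(S_{\tau_i})-f(\gamma_i)$ if $\tau_i$ is finite and the walk is still alive at that time. Otherwise let $Y_i:=-\infty$, and interpret $e^{\mathrm{i}\zeta Y_i}$ as $0$. By \eqref{phase} and \eqref{chol},
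\[\sum_i\left|1-\sE e^{\mathrm{i}\zeta Y_i}\right|^2\leq B(1+\zeta^2)\cp_s(A).\]
Average this over a centred Gaussian $\zeta$ of variance $2$. Jensen's inequality then gives
\[\sum_i\left(\sE\big(1-e^{-Y_i^2}\big)\right)^2\leq3B\cp_s(A).\]
Finally, $b_s^h(\gamma[0,i])=\sE(1-e^{Y_i})\leq\sE(1\wedge|Y_i|)$, whose square is at most $2\sE(1-e^{-Y_i^2})$.
\end{proof}

Our first application shows that a positive proportion of paths have large capacity.

\begin{prop}\label{caplower}
For all $x,y\in V$ and $s\geq0$,
\[\sum_{\gamma\in\Gamma(x,y)}\rho(\gamma)\chi(\gamma)^2e^{-s|\gamma|/2}\geq c(1+s)^{-2}Z_s(x,y).\]
\end{prop}

\begin{proof}
Take $h:=G_s(\cdot,y)$ and $\eta:=1/(4B)$. Suppose that $\LE(\omega)$ begins with $\alpha\in\Gamma(x,v)$, and cut $\omega$ at its last visit to $v$. The first piece has loop-erasure $\alpha$, and the second avoids $\alpha\setminus\{v\}$. Hence the paths in $\Gamma(x,y)$ that begin with $\alpha$ have total $w_s$-weight at most $w_s(\alpha)b_s^h(\alpha)G_s(v,y)$. Summing over $\alpha$ and $v$,
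\[\sum_{\gamma\in\Gamma(x,y)}w_s(\gamma)\,\#\{i:b_s^h(\gamma[0,i])\leq\eta\}\leq\eta\sum_vG_s(x,v)G_s(v,y)=\eta Z_s(x,y).\]
Let $\Gamma'$ be the set of $\gamma\in\Gamma(x,y)$ for which $b_s^h(\gamma[0,i])>\eta$ for at least half of the indices. By the last display and \eqref{total},
\[\sum_{\gamma\in\Gamma'}\rho(\gamma)e^{-s|\gamma|}\geq\sum_{\gamma\in\Gamma'}\nv\gamma w_s(\gamma)\geq(B^{-1}-2\eta)Z_s(x,y)=\frac{Z_s(x,y)}{2B}.\]
For $\gamma\in\Gamma'$, Lemma \ref{tilt} gives $\cp_s(\gamma)\geq c\nv\gamma$. Then \eqref{capcomp} gives $\chi(\gamma)^{-1}\leq C(1+s)(1+s|\gamma|)$, and so $\chi(\gamma)^2\geq c(1+s)^{-2}e^{-s|\gamma|/2}$.
\end{proof}

\begin{rem}\label{twopoint}
Take $s=0$ in Proposition \ref{caplower} and \eqref{total}. Together with Lemma \ref{forest}(a), this shows that $cZ_0(x,y)\leq\bP(d_\U(x,y)<\infty)\leq DZ_0(x,y)$.
\end{rem}

The second application shows that paths of small capacity are exponentially rare, with one factor gained for every $\ell$ steps.

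\begin{prop}\label{capupper}
For each $\theta>0$ there exist $\delta\in(0,1/2]$ and $C$, depending on $\theta$, such that for all $x,y\in V$ and $\ell\in\mathbb{N}$,
\[\sum_{\gamma\in\Gamma(x,y)}\rho(\gamma)\exp\left\{\frac{\delta|\gamma|-\theta\cp_{1/\ell}(\gamma)}{\ell}\right\}\leq CZ_{\delta/\ell}(x,y).\]
\end{prop}

\begin{proof}
Set $s:=\delta/\ell$, $h_1:=G_s(\cdot,y)$, $h_2:=Z_s(\cdot,y)$ and $\eta:=1/(88B)$. Both functions are $s$-superharmonic, and therefore $(1/\ell)$-superharmonic. Call a self-avoiding path $\alpha$ \emph{enclosed} if $b^{h}_{1/\ell}(\alpha)\leq\eta$ for both $h=h_1$ and $h=h_2$.

Let $\alpha$ be enclosed, with tip $v$, and let $\tau$ be the hitting time of $\alpha\setminus\{v\}$. For $h\in\{h_1,h_2\}$, put
\[a_1:=\sE_v(e^{-s\tau}h(S_\tau);\tau\leq\ell),\qquad a_2:=\sE_v(e^{-s\ell}h(S_\ell);\tau>\ell).\]
Optional stopping gives $a_1+a_2\leq h(v)$. As $\delta\leq1/2$, it also gives $\sE_v(e^{-\tau/\ell}h(S_\tau);\tau<\infty)\leq a_1+e^{-1/2}a_2$. Hence $(1-e^{-1/2})a_2\leq\eta h(v)$, and so
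\begin{equation}\label{avoid}
\sE_v\left(e^{-s\ell}h(S_\ell);\tau>\ell\right)\leq3\eta h(v).
\end{equation}

Define a probability measure on the paths $\omega$ from $x$ to $y$ by
\[\mathbb{Q}(\omega):=\nv\omega e^{-s|\omega|}q(\omega)/Z_s(x,y),\]
and let $\mathcal{F}_n$ be generated by $\omega[0,n\wedge|\omega|]$. Let $J_n$ be the indicator of the event that $|\omega|\geq n+\ell$, that $\LE(\omega[0,n])$ is enclosed, and that $\omega_{n+1},\dots,\omega_{n+\ell}$ avoid $\LE(\omega[0,n])$. The continuations of a path that is at $v$ at time $n$ have total weight
\[\sum_{m\geq0}(n+m+1)e^{-sm}P^m(v,y)=nh_1(v)+h_2(v).\]
Thus, for $n\geq\ell$, \eqref{avoid} implies
\[\mathbb{Q}(J_n=1\mid\mathcal{F}_n)\leq3\eta\,\frac{(n+\ell)h_1(\omega_n)+h_2(\omega_n)}{nh_1(\omega_n)+h_2(\omega_n)}\leq6\eta.\]
Fix $j\in\mathbb{N}$, and set $J:=\sum_{\ell\leq n\leq2Bj\ell}J_n$. Split this sum into its $\ell$ residue classes modulo $\ell$, each of which has at most $2Bj$ terms. Since $J_n$ is $\mathcal{F}_{n+\ell}$-measurable, we can condition successively within each class. By H\"older's inequality,
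\begin{equation}\label{expmom}
\mathbb{E}_{\mathbb{Q}}\,e^{J/\ell}\leq(1+6(e-1)\eta)^{2Bj}\leq e^{j/4}.
\end{equation}

Let $\Gamma_j$ consist of those $\gamma\in\Gamma(x,y)$ with $(j-1)\ell<\nv\gamma\leq j\ell$. For these, \eqref{short} gives
\begin{equation}\label{toQ}
\rho(\gamma)\leq2e^{2B\delta j}Z_s(x,y)\,\mathbb{Q}\left(\LE(\omega)=\gamma,\ \nv\omega\leq2Bj\ell\right).
\end{equation}
Call $\gamma$ \emph{thin} if $\cp_{1/\ell}(\gamma)<\varepsilon\nv\gamma$, where $\varepsilon:=\eta^4/(48B)$. If $\gamma$ is thin, then Lemma \ref{tilt}, applied to $h_1$ and $h_2$, shows that $\gamma[0,i]$ is enclosed for at least half of the indices $i$. Take such an index with $\ell\leq i\leq|\gamma|-\ell$, suppose that $\LE(\omega)=\gamma$, and let $n$ be the time of the last visit of $\omega$ to $\gamma_i$. Then $\ell\leq n\leq|\omega|-\ell$, we have $\LE(\omega[0,n])=\gamma[0,i]$, and $\omega$ avoids this path after time $n$. So $J_n=1$. It follows that, for thin $\gamma\in\Gamma_j$, the event in \eqref{toQ} implies
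\[J\geq\nv\gamma/2-2\ell\geq(j-5)\ell/2.\]
By \eqref{expmom}, this has $\mathbb{Q}$-probability at most $e^{5/2-j/4}$. If $\gamma\in\Gamma_j$ is not thin, then $\cp_{1/\ell}(\gamma)\geq\varepsilon(j-1)\ell$. The contribution of $\Gamma_j$ to the sum in the proposition is consequently at most
\[2e^{(2B+1)\delta j}\left(e^{5/2-j/4}+e^{-\theta\varepsilon(j-1)}\right)Z_s(x,y),\]
which is summable in $j$ when $\delta$ is small.
\end{proof}

\section{Volume growth estimates}\label{volsec}

Fix $M:=8D$. Let $\ell\in\mathbb{N}$, and let $A$ be a finite non-empty set, partitioned into \emph{blocks} of at most $\ell$ vertices each. Given a subgraph of $G$ and $v\in A$, let $m(v)$ be the number of vertices that are joined to $v$ in the subgraph by a path of length at most $M\ell$ containing no other vertex of $A$. (This count includes $v$ itself.) Define
\[\Phi:=\sum_{\text{blocks }I}\left(1\wedge\ell^{-2}\sum_{v\in I}m(v)\right).\]
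This is an increasing function of finitely many edges. The truncation ensures that $\Phi$ is large only if many different blocks carry volume.

\begin{prop}\label{bush}
There exist $c,C$ such that, for all $\ell$, $A$ and partitions as above,
\[\bP\left(\Phi(\U_A)\leq c\cp_{1/\ell}(A)/\ell\right)\leq C\exp\left\{-c\cp_{1/\ell}(A)/\ell\right\}.\]
\end{prop}

\begin{proof}
Set $s:=1/\ell$. By Lemma \ref{forest}(b), we may replace $\U_A$ by $\U_A^s$. We will start Wilson's algorithm from random points, and show that many of the walks attach directly to distinct blocks.

Let $\nu_z$ be the law of the path of the $s$-killed walk from $z$, stopped if it hits $A$, and put $\nu:=\sum_z\nu_z$. Write $u(z):=\nu_z(\omega\text{ hits }A)$ and $U:=\sum_zu(z)<\infty$. The last exit decomposition $u(z)=\sum_{v\in A}G_s(z,v)e_A(v)$ gives $\sum_z\pi(z)u(z)=\cp_s(A)/(1-e^{-s})$, and so
\begin{equation}\label{Ulower}
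U\geq\ell\cp_s(A)/D.
\end{equation}
By \eqref{sums},
\[\nu(|\omega|;\,\omega\text{ hits }A)\leq\sum_{z,z'}G_s(z,z')u(z')\leq2D\ell U.\]
Let $\Lambda$ be a large finite set. Call a path \emph{useful} if it starts in $\Lambda$ and hits $A$ within $M\ell$ steps. By Markov's inequality, the useful paths have $\nu$-mass $U'\geq U/2$ once $\Lambda$ is large enough. The \emph{footprint} of a useful path is the union of its vertex set and the block in which it ends. It has at most $(M+1)\ell$ vertices.

For any path $\omega$ in the support of $\nu$, let $f(\omega)$ be the $\nu$-mass of the useful paths whose footprint meets $\omega$. By \eqref{sums}, the useful paths whose footprint contains a given vertex $z$ have mass at most $2D\ell$ if $z\notin A$, and at most $2D\ell^2$ if $z\in A$. Since $\omega$ has at most one vertex in $A$, we obtain $f(\omega)\leq2D\ell|\omega|+4D\ell^2$. Hence, with $a:=1/(4D\ell^2)$,
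\[e^{af(\omega)}\leq e^{1+s|\omega|/2}.\]
The lifetime $\zeta$ of the $s$-killed walk satisfies $\sE e^{s\zeta/2}\leq2$. Applying the Markov property at the first visit to $z$, we thus have
\[\nu\left(e^{s|\omega|/2};\,z\in\omega\right)\leq2\sum_{z'}G_{s/2}(z',z)\leq8D\ell.\]
Sum this over $z$ in the footprint of a useful path, and integrate over the useful path. The result is that
\begin{equation}\label{fmom}
\nu(fe^{af})\leq C_1\ell^2U',\qquad C_1:=8eD(M+1).
\end{equation}

Put $\eta:=1/(4C_1)$. Taking $\Lambda$ large enough, we can choose an integer $N$ in $[\eta|\Lambda|/(2\ell^2),\eta|\Lambda|/\ell^2]$. Let $\omega^1,\dots,\omega^N$ be independent, each with law $|\Lambda|^{-1}\sum_{z\in\Lambda}\nu_z$. By \eqref{fmom}, the mean of $e^{af(\omega^i)}$ is at most $1+aC_1\ell^2U'/|\Lambda|$. Therefore
\begin{equation}\label{blocked}
\bP\left(\sum_{i\leq N}f(\omega^i)>U'/2\right)\leq e^{aC_1\eta U'-aU'/2}=e^{-aU'/4}.
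\end{equation}
Call $\omega^i$ a \emph{success} if it is useful and its footprint is disjoint from $\omega^1,\dots,\omega^{i-1}$. As long as $\sum_{i'<i}f(\omega^{i'})\leq U'/2$, the conditional probability of a success is at least $U'/(2|\Lambda|)$. A binomial random variable with this parameter and $N$ trials has mean at least $4n_0$, where $n_0:=\eta U'/(16\ell^2)$. So, by \eqref{blocked} and a Chernoff bound,
\begin{equation}\label{successes}
\bP(\text{there are at most }2n_0\text{ successes})\leq Ce^{-cU'/\ell^2}.
\end{equation}

Now generate $\U_A^s$ by Wilson's algorithm, using $\omega^1,\dots,\omega^N$ as the first walks, each stopped when it meets the part of the forest already built. The forest does not depend in law on the order of the vertices, so it is independent of the $N$ starting points. Let $N'$ be the number of blocks $I$ for which one of the starting points is counted in $\sum_{v\in I}m(v)$. The loop-erasure of a success is a branch of length at most $M\ell$ ending in $A$, and different successes end in different blocks. Thus $N'$ is at least the number of successes. On the other hand, $N/|\Lambda|\leq\ell^{-2}$ implies $\bE(N'\mid\U_A^s)\leq\Phi$. By Markov's inequality,
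\[\bP(\Phi\leq n_0)\leq2\,\bP(N'\leq2n_0).\]
The result follows from \eqref{successes} and \eqref{Ulower}.
\end{proof}

When $\gamma$ is short, the volume that determines the on-diagonal heat kernel is attached to the ray from $\gamma$ to infinity. The next lemma deals with this. We write $\mathcal{B}(A,R)$ for the set of vertices within $d_\U$-distance $R$ of $A$.

\begin{lemma}\label{ray}
For every self-avoiding path $\gamma$ and all $j,\ell\in\mathbb{N}$,
\[\bP\left(\gamma\subseteq\U,\ |\mathcal{B}(\gamma,(M+2)j\ell)|\leq\ell^2\right)\leq C\rho(\gamma)e^{-cj}.\]
\end{lemma}

\begin{proof}
The event in question, $F$ say, depends on finitely many edges. Consider it for the uniform spanning tree of a large wired set $\Lambda$, and fix an integer $n\in[j\ell,2j\ell)$. On $F$, the path in the tree from $\gamma$ to $\partial$ leaves $\gamma$ along one edge, and then follows a self-avoiding path $\xi$ of length $n$ that is disjoint from $\gamma$. Orient the tree towards $\partial$, and delete the outgoing edge of each vertex of $A:=\gamma\cup\xi$. This produces a spanning tree of the graph in which $A$ is identified with $\partial$. For given $\xi$, the map is at most $D^2$-to-one. Every vertex counted in $\sum_{v\in A}m(v)$ lies in $\mathcal{B}(\gamma,(M+2)j\ell)$ and is counted once, so the image satisfies $\Phi\leq1$, whichever partition of $A$ into blocks is used. Applying \eqref{ratio} and letting $\Lambda\uparrow V$, we obtain
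\[\bP(F)\leq D^2\sum_{\xi}W(\gamma\cup\xi)\,\bP\left(\Phi(\U_{\gamma\cup\xi})\leq1\right)\leq Cw_0(\gamma)\sum_\xi w_0(\xi)e^{-c\cp_{1/\ell}(\xi)/\ell}.\]
Here the sums are over the paths $\xi$ of length $n$ that start next to $\gamma$ and avoid it. For the second inequality we used Fischer's inequality, Lemma \ref{loops}, Proposition \ref{bush} and the monotonicity of capacity.

There are at most $D\nv\gamma$ choices for the first vertex $z$ of $\xi$, and $w_0(\xi)\leq\rho(\xi)/(j\ell)$. Averaging over the $j\ell$ values of $n$ and applying Proposition \ref{capupper}, we conclude that
\[\bP(F)\leq\frac{C\rho(\gamma)}{(j\ell)^2}\,e^{-\delta j}\sup_z\sum_{z'}Z_{\delta/\ell}(z,z').\]
By \eqref{sums}, this is at most $C\rho(\gamma)e^{-\delta j}$.
\end{proof}

\section{Quenched hitting time and heat kernel estimates}\label{quenchedsec}

In this section $\U$ is fixed, $\tau_y$ is the hitting time of $y$ by $X$, and $\lambda=\ell^{-3}$. For a subtree $T$ of $\U$ and a vertex $v\in T$, define
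\[\kappa(T,v):=\inf\left\{\sum_{\{z,z'\}\in E(T)}(f(z)-f(z'))^2+\lambda\sum_{z\in T}\mu(z)f(z)^2:\ f(v)=1\right\}.\]
When $T$ is the whole component of $v$, this equals $1/r_\lambda(v,v)$. Any admissible $f$ either is at least $1/2$ on the ball of radius $R$ about $v$ in $T$, or falls by $1/2$ along a path of length at most $R$. Thus
\begin{equation}\label{kappalower}
\kappa(T,v)\geq\tfrac14\min\left\{\lambda\,\#\{z\in T:d_\U(v,z)\leq R\},\ R^{-1}\right\}.
\end{equation}

Suppose that $\gamma\in\Gamma(x,y)$ is contained in $\U$, and put $n:=|\gamma|$. Let $T_i$ be the component of $\gamma_i$ after the edges of $\gamma$ are removed, and set
\[\kappa_i:=\kappa(T_i,\gamma_i),\qquad Y_\ell:=\frac n\ell+\sum_{i=0}^n\log(1+\ell\kappa_i).\]
When $\ell$ is an integer, we define $\Phi$ using $A=\gamma$ and the blocks $I_j:=\{\gamma_i:j\ell\leq i<(j+1)\ell\}$.

\begin{lemma}\label{hitting}
(a) For $\ell\in\mathbb{N}$, we have $E_x^\U e^{-\lambda\tau_y}\leq\exp\{-(\Phi-2)/(16M)\}$.\\
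(b) For every real $\ell>0$, we have $E_x^\U e^{-\lambda\tau_y}\geq e^{-Y_\ell}$ and $r_\lambda(x,y)\geq\ell e^{-Y_\ell}$.
\end{lemma}

\begin{proof}
Let $u(v):=E_v^\U e^{-\lambda\tau_y}$, $u_i:=u(\gamma_i)$ and $u_{-1}:=u_0$. For $v\neq y$, we have
\[\sum_{z:\{v,z\}\in\U}(u(z)-u(v))=\lambda\mu(v)u(v).\]
On $T_i$, the function $u/u_i$ is the minimiser in the definition of $\kappa_i$. It follows that
\begin{equation}\label{string}
(u_{i+1}-u_i)-(u_i-u_{i-1})=\kappa_iu_i\quad(0\leq i<n),\qquad\frac1{r_\lambda(y,y)}=u_n-u_{n-1}+\kappa_n.
\end{equation}
In particular, $(u_i)$ is increasing and convex, with $u_n=1$.

(a) Let $\phi_j$ be the term of $\Phi$ that corresponds to $I_j$. By \eqref{kappalower} with $R=M\ell$, we have $\kappa_i\geq(4M\ell)^{-1}(1\wedge\ell^{-2}m(\gamma_i))$. So the sum of the $\kappa_i$ over $I_j$ is at least $\phi_j/(4M\ell)$. If $(j+2)\ell\leq n$, then \eqref{string} shows that each of the $\ell$ increments of $(u_i)$ between $(j+1)\ell$ and $(j+2)\ell$ is at least $u_{j\ell}\phi_j/(4M\ell)$. Hence
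\[u_{(j+2)\ell}\geq u_{j\ell}\left(1+\frac{\phi_j}{4M}\right)\geq u_{j\ell}\,e^{\phi_j/(8M)}.\]
Chain these inequalities over even $j$ and over odd $j$ separately. At most two blocks are omitted, and so $u_0^2\leq e^{-(\Phi-2)/(8M)}$.

(b) Set $F_i:=u_i+\ell(u_i-u_{i-1})$, so that $F_0=u_0$ and $F_n\geq1$. By \eqref{string},
\[F_{i+1}=u_i+(1+\ell)(u_i-u_{i-1}+\kappa_iu_i)\leq(1+\ell^{-1})(1+\ell\kappa_i)F_i.\]
Thus $(1+\ell\kappa_n)F_n\leq e^{Y_\ell}u_0$. The left-hand side is at least $1$, and by \eqref{string} it is also at least $\ell/r_\lambda(y,y)$. As $r_\lambda(x,y)=u_0r_\lambda(y,y)$, both claims follow.
\end{proof}

We next relate hitting times to the heat kernel. The lower bound below is the analogue of \cite[Lemma 6.3]{CHK}.

\begin{lemma}\label{kernel}
For all $x,y\in V$ and $t>0$,
\[P_x^\U(\tau_y\leq t)\,p_t(y,y)\leq p_t(x,y)\leq\frac8t\max\left\{r_{1/t}(x,x),r_{1/t}(y,y)\right\}P_x^\U(\tau_y\leq2t)^{1/2}.\]
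\end{lemma}

\begin{proof}
The lower bound follows from the strong Markov property at $\tau_y$, since $p_t(y,y)$ is decreasing in $t$. For the upper bound, let $a:=t^{-1}\max\{r_{1/t}(x,x),r_{1/t}(y,y)\}$. The same monotonicity gives $p_{t/2}(v,v)\leq4a$ for $v\in\{x,y\}$. By the spectral theorem and the Cauchy-Schwarz inequality, for $u\geq t$ we then have
\[p_u(x,y)\leq4a,\qquad|\partial_up_u(x,y)|\leq4a/t.\]
The linear lower bound for $p_u(x,y)$ that this provides, starting from $u=t$, reaches zero by time $2t$. Integrating it,
\[\frac{t\,p_t(x,y)^2}{8a}\leq\int_t^{2t}p_u(x,y)\,du\leq P_x^\U(\tau_y\leq2t)\int_0^{2t}p_u(y,y)\,du\leq e^2ta\,P_x^\U(\tau_y\leq2t).\]
Since $8e^2\leq64$, the proof is complete.
\end{proof}

\section{Annealed heat kernel and displacement estimates}\label{annsec}

The events $\{\gamma\subseteq\U\}$, $\gamma\in\Gamma(x,y)$, are disjoint, and $p_t(x,y)$ vanishes outside their union. We estimate the contribution of each of them, and then sum using the results of Section \ref{capsec}.

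We begin with an on-diagonal bound that is needed in both directions. For $\ell\in\mathbb{N}$, let $R_\ell:=\max_{v\in\gamma}r_{\ell^{-3}}(v,v)$. If $\gamma\subseteq\U$ and $|\mathcal{B}(\gamma,(M+2)j\ell)|>\ell^2$, then \eqref{kappalower} gives $R_\ell\leq4(|\gamma|+(M+2)j\ell)$. Hence, by Lemmas \ref{forest}(a) and \ref{ray},
\begin{equation}\label{ondiag}
\bE\left(R_\ell^2;\,\gamma\subseteq\U\right)\leq C\rho(\gamma)(|\gamma|+\ell)^2.
\end{equation}

\subsection{Proof of upper bounds}

By Lemma \ref{hitting}(a), Lemma \ref{forest} and Proposition \ref{bush}, there is a $\theta>0$ such that, for all $\gamma\in\Gamma(x,y)$ and $\ell\in\mathbb{N}$,
\begin{equation}\label{laplace}
\bE\left(E_x^\U e^{-\tau_y/\ell^3};\,\gamma\subseteq\U\right)\leq C\rho(\gamma)e^{-2\theta\cp_{1/\ell}(\gamma)/\ell}.
\end{equation}
Let $\delta$ be the constant given by Proposition \ref{capupper} for this $\theta$.

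\begin{prop}\label{upper}
For all $x,y\in V$, $t\geq1$, $L\geq0$ and integers $1\leq\ell\leq t^{1/3}$,
\[\bE\left(p_t(x,y);\,d_\U(x,y)\geq L\right)\leq Ct^{-2/3}\exp\left\{\frac t{\ell^3}-\frac{\delta L}{2\ell}\right\}Z_{\delta/\ell}(x,y).\]
\end{prop}

\begin{proof}
In the upper bound of Lemma \ref{kernel}, the maximum is at most $R_{\lceil t^{1/3}\rceil}$, and the hitting probability is at most $e^{2t/\ell^3}E_x^\U e^{-\tau_y/\ell^3}$. The Cauchy-Schwarz inequality, \eqref{ondiag} and \eqref{laplace} therefore give
\[\bE\left(p_t(x,y);\,\gamma\subseteq\U\right)\leq Ct^{-2/3}\left(1+\frac{|\gamma|}{t^{1/3}}\right)\rho(\gamma)\exp\left\{\frac{t}{\ell^3}-\frac{\theta\cp_{1/\ell}(\gamma)}{\ell}\right\}.\]
If $|\gamma|\geq L$, then $1+|\gamma|/t^{1/3}\leq Ce^{\delta|\gamma|/(2\ell)}\leq Ce^{\delta|\gamma|/\ell-\delta L/(2\ell)}$. Now sum over $\gamma$ using Proposition \ref{capupper}.
\end{proof}

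For $x\neq y$ and $t\geq d_G(x,y)$, it is convenient to write
\begin{equation}\label{scales}
\ell_*:=\left(\frac t{d_G(x,y)}\right)^{\frac\beta{3\beta-1}}\geq1,\qquad k:=\left(\frac{d_G(x,y)^{3\beta}}t\right)^{\frac1{3\beta-1}}=\frac t{\ell_*^3}=\frac{d_G(x,y)}{\ell_*^{1/\beta}}.
\end{equation}
If $x=y$, we set $\ell_*:=\infty$ and $k:=0$.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $K\geq1$. If $k\geq(2K)^3$, then $\ell:=\lceil K\ell_*\rceil$ is at most $t^{1/3}$. Proposition \ref{upper} with $L=0$ and ED($\beta$) then give
\[\bE\,p_t(x,y)\leq Ct^{-2/3}Z_0(x,y)\exp\left\{\left(K^{-3}-cK^{-1/\beta}\right)k\right\}.\]
Since $1/\beta<3$, we can fix $K$ so that the coefficient of $k$ is negative. If instead $k<(2K)^3$, take $\ell=\lfloor t^{1/3}\rfloor$ and use $Z_{\delta/\ell}\leq Z_0$.
\end{proof}

\begin{proof}[Proof of the upper bounds of Theorem \ref{general}]
(a) Let $\ell:=\lceil\lambda^{-1/3}\rceil$. On $\{\gamma\subseteq\U\}$, we have $r_\lambda(x,y)\leq R_\ell\,E_x^\U e^{-\tau_y/\ell^3}$, and the last factor is at most $1$. By \eqref{ondiag} and \eqref{laplace},
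\[\bE\left(r_\lambda(x,y);\,\gamma\subseteq\U\right)\leq C\rho(\gamma)(|\gamma|+\ell)e^{-\theta\cp_{1/\ell}(\gamma)/\ell}.\]
By Proposition \ref{capupper}, the sum over $\gamma$ is at most $C\ell Z_{\delta/\ell}(x,y)$.

(b) Summing Proposition \ref{upper} over $y$ and using \eqref{sums}, we find that
\[\mathbb{P}_x(d_\U(x,X_t)\geq L)\leq C\exp\left\{\frac t{\ell^3}-\frac{\delta L}{2\ell}\right\}\]
for all integers $1\leq\ell\leq t^{1/3}$. Take $\ell:=\lceil K(t/L)^{1/2}\rceil$, which is admissible when $(L^3/t)^{1/2}\geq(2K)^3$. The exponent is then at most $(K^{-3}-\delta/(4K))(L^3/t)^{1/2}$, and we fix $K$ large. In the remaining case the claim is trivial.
\end{proof}

\subsection{Proof of lower bounds}

The volumes attached to $\gamma$ have heavy tails, but they enter $Y_\ell$ only through their logarithms. A first moment estimate is therefore enough.

\begin{lemma}\label{logmom}
For every self-avoiding path $\gamma$ and every real $\ell>0$,
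\[\bE(Y_\ell\mid\gamma\subseteq\U)\leq C(1+\nv\gamma/\ell).\]
\end{lemma}

\begin{proof}
Condition on the union $\mathcal{S}$ of the futures of the endpoints of $\gamma$. This determines whether $\gamma\subseteq\U$. If so, then $\mathcal{S}$ consists of $\gamma$ together with a ray $(\xi_j)_{j\geq0}$ that leaves $\gamma$ from some vertex $\xi_0=\gamma_{i_*}$. For $v\in\mathcal{S}$, set $y(v):=\log(1+D|\mathcal{T}(v)|/\ell^2)$. Lemma \ref{bushtail} gives
\[\bE(y(v)\mid\mathcal{S})\leq\frac C\ell\int_0^\infty\frac{da}{a^{1/2}(1+a)}\leq\frac C\ell.\]
For $i\neq i_*$ we have $T_i=\mathcal{T}(\gamma_i)$, and the constant test function shows that $\log(1+\ell\kappa_i)\leq y(\gamma_i)$. For $i=i_*$, let $N:=\lceil\ell\rceil$, and use the test function that equals $(1-j/N)_+$ on $\mathcal{T}(\xi_j)$. This gives $\kappa_{i_*}\leq N^{-1}+D\ell^{-3}\sum_{j<N}|\mathcal{T}(\xi_j)|$, and so
\[\log(1+\ell\kappa_{i_*})\leq\log2+\sum_{j<N}y(\xi_j).\]
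Summing the conditional expectations proves the lemma.
\end{proof}

\begin{prop}\label{lower}
For all $\gamma\in\Gamma(x,y)$ and $t\geq1$,
\[\bE\left(p_t(x,y);\,\gamma\subseteq\U\right)\geq c\,t^{-2/3}\rho(\gamma)\chi(\gamma)^2\exp\left\{-C\left(\nv\gamma^3/t\right)^{1/2}\right\}.\]
\end{prop}

\begin{proof}
Put $k_\gamma:=1+(\nv\gamma^3/t)^{1/2}$, and condition on $\gamma\subseteq\U$. We describe three events, each of conditional probability at least $3/4$.

First, by \eqref{ondiag}, Lemma \ref{forest}(a) and Markov's inequality, there is a $C\geq1$ such that, with the stated probability,
\begin{equation}\label{ev1}
r_{1/t}(y,y)\leq R:=C\left(\nv\gamma+t^{1/3}\right)\chi(\gamma)^{-1/2}.
\end{equation}

Second, by Lemmas \ref{hitting}(b) and \ref{logmom}, there is a $c_0\in(0,1]$ such that, for any given $\ell\geq\nv\gamma$, we have with the stated probability
\begin{equation}\label{ev2}
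r_{\ell^{-3}}(y,y)\geq r_{\ell^{-3}}(x,y)\geq c_0\ell.
\end{equation}
We take $\ell:=2eR/c_0$. Splitting the integral that defines the resolvent at time $t$ gives
\[r_{\ell^{-3}}(y,y)\leq e\,r_{1/t}(y,y)+\ell^3p_t(y,y).\]
So \eqref{ev1} and \eqref{ev2} together imply
\[p_t(y,y)\geq cR^{-2}\geq c\chi(\gamma)t^{-2/3}e^{-2k_\gamma}.\]

Third, let $K\geq1$, and define $\ell'>0$ by $t/\ell'^3=Kk_\gamma$. Then $\nv\gamma/\ell'\leq K^{1/3}k_\gamma$. By Lemmas \ref{hitting}(b) and \ref{logmom} again, with the stated probability we have
\[P_x^\U(\tau_y\leq t)\geq E_x^\U e^{-\tau_y/\ell'^3}-e^{-t/\ell'^3}\geq e^{-CK^{1/3}k_\gamma}-e^{-Kk_\gamma}.\]
We fix $K$ so large that the right-hand side is at least half of its first term.

All three events occur with conditional probability at least $1/4$. The result now follows from the lower bounds of Lemmas \ref{kernel} and \ref{forest}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
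In the notation of \eqref{scales}, let $\ell:=\ell_*\wedge t^{1/3}\geq1$ and $k':=t/\ell^3=1\vee k$. Note that $d_G(x,y)\ell^{-1/\beta}\leq k'$. By Proposition \ref{caplower} and ED($\beta$),
\[\sum_{\gamma\in\Gamma(x,y)}\rho(\gamma)\chi(\gamma)^2e^{-|\gamma|/(2\ell)}\geq cZ_0(x,y)e^{-Ck'}.\]
By \eqref{total}, the paths with $|\gamma|>Kk'\ell$ contribute at most $Z_0(x,y)e^{-Kk'/2}$ to this sum. For a large enough constant $K$, that is less than half of the right-hand side. Each of the remaining paths satisfies $(\nv\gamma^3/t)^{1/2}\leq(K+1)^{3/2}k'$. Summing Proposition \ref{lower} over them gives
\[\bE\,p_t(x,y)\geq ct^{-2/3}Z_0(x,y)e^{-Ck'},\]
as required.
\end{proof}

\begin{proof}[Proof of the lower bounds of Theorem \ref{general}]
(a) Let $\ell:=\lambda^{-1/3}\geq1$. Lemmas \ref{hitting}(b) and \ref{logmom} and Jensen's inequality give
\[\bE(r_\lambda(x,y)\mid\gamma\subseteq\U)\geq c\ell e^{-C|\gamma|/\ell}.\]
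Multiply by $\bP(\gamma\subseteq\U)\geq\rho(\gamma)\chi(\gamma)^2$, and sum using Proposition \ref{caplower} with $s=2C/\ell$.

(b) By monotonicity in $L$, we may assume that $L\geq t^{1/3}$. In what follows, sums are over self-avoiding paths from $x$ with arbitrary endpoint. The paths $\omega$ from $x$ of any fixed length have total $q$-weight $1$, so \eqref{short} implies
\begin{equation}\label{count}
\sum_{\nv\gamma\leq n}\rho(\gamma)\leq4Bn^2,\qquad\forall n\geq1.
\end{equation}
For $\varepsilon\in(0,1]$, Proposition \ref{caplower} and \eqref{sums} give
\[\sum_\gamma\rho(\gamma)\chi(\gamma)^2e^{-\varepsilon|\gamma|/(2L)}\geq c\varepsilon^{-2}L^2.\]
By \eqref{count}, the paths with $|\gamma|<L$ contribute at most $16BL^2$ to this sum. For $K\in\mathbb{N}$, those with $|\gamma|\geq KL$ contribute at most $4BL^2\sum_{j\geq K}(j+2)^2e^{-\varepsilon j/2}$. Choosing first $\varepsilon$ small and then $K$ large, we deduce that
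\[\sum_{L\leq|\gamma|<KL}\rho(\gamma)\chi(\gamma)^2\geq L^2\geq t^{2/3}.\]
Summing Proposition \ref{lower} over these paths completes the proof.
\end{proof}

\end{document}
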